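\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\Km}{K_{\min}}
\newcommand{\KM}{K_{\max}}

\begin{document}
\title{On endpoint global well-posedness for the periodic Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Zakharov system on a flat two-dimensional torus is globally
well-posed in $H^{1/2}\times L^2\times H^{-1}$ when the Schr\"odinger mass is below
that of the ground state. This space is the endpoint of the local theory, and global
existence was known only above it. The solutions grow at most polynomially in time.
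For arbitrary mass, a solution which blows up in this space concentrates at least
the mass of the ground state.
\end{abstract}

\section{Introduction}
We study the Zakharov system
\begin{equation}\label{zak}
 i\partial_tu+\Delta u=nu,\qquad \partial_t^2n-\Delta n=\Delta|u|^2,\qquad
 (u,n,\partial_tn)_{|t=0}=(u_0,n_0,n_1),
\end{equation}
on $\R\times\T^2$. Here $u$ is complex-valued, $n$ is real-valued, and $\T^2$ is the
quotient of $\R^2$ by an arbitrary lattice, on which all constants may depend.
\begin{remark}\label{mean}
The mean of $n$ is an affine function $c_0+c_1t$. Subtracting it from $n$ and
multiplying $u$ by $e^{i(c_0t+c_1t^2/2)}$ produces another solution. In the proofs,
and in \eqref{ham}, we therefore take $n$ to have mean zero.
\end{remark}
System \eqref{zak} describes Langmuir waves in a plasma (Zakharov \cite{Z}). Smooth
solutions conserve the mass $\|u\|_2^2$ and the energy
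\begin{equation}\label{ham}
 \|\nabla u\|_2^2+\int n|u|^2\,dx+\frac12\|n\|_2^2+\frac12\||D|^{-1}\partial_tn\|_2^2 .
\end{equation}
Let $Q$ be the positive radial $H^1(\R^2)$ solution of $-\Delta Q+Q=Q^3$. When
$\|u\|_2<\|Q\|_2$, these two quantities control the $H^1\times L^2\times H^{-1}$
norm. Blow-up occurs for masses slightly above this threshold, both on the plane
(Glangetas--Merle \cite{GM}) and on the square torus (Kishimoto--Maeda \cite{KM}).

On the plane, the low regularity local theory is due to Bourgain--Colliander
\cite{BC}, Ginibre--Tsutsumi--Velo \cite{GTV} and Bejenaru--Herr--Holmer--Tataru
\cite{BHHT}. On rectangular tori, Kishimoto \cite{K1} obtained local well-posedness in
$H^s\times L^2\times H^{-1}$ for $\frac12\le s\le1$. For $s<1$ the energy is infinite,
and one asks whether solutions below the ground state are still global.
Fang--Pecher--Zhong \cite{FPZ} treated $s>\frac34$ on the plane by the $I$-method of
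\cite{CKSTT}, and Kishimoto \cite{K2} reached $s>\frac9{14}$ on the plane and on
rectangular tori. Very recently Wang \cite{W} extended the periodic result to every
$s>\frac12$, and showed by blow-up examples that it cannot be extended below
$s=\frac12$, even for small data. We settle the remaining case.

\begin{theorem}\label{main}
Let $(u_0,n_0,n_1)\in H^{1/2}\times L^2\times H^{-1}(\T^2)$. If $\|u_0\|_2<\|Q\|_2$,
the solution of \eqref{zak} is global, and
\[
 \|u(t)\|_{H^{1/2}}+\|n(t)\|_{2}+\|\partial_tn(t)\|_{H^{-1}}\le C(1+|t|)^{400},
\]
where $C$ depends only on the norm of the data and on $\|Q\|_2-\|u_0\|_2$. If the mass
is arbitrary and the maximal time of existence $T^*$ is finite, then for every $r>0$,
\[
 \limsup_{t\to T^*}\ \sup_{y\in\T^2}\int_{B(y,r)}|u(t,x)|^2\,dx\ \ge\ \|Q\|_2^2 .
\]
\end{theorem}
Uniqueness and continuous dependence are made precise in Theorem \ref{local}. We have
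not tried to optimize the exponent $400$.

The difficulty at $s=\frac12$ is the following. Truncating the data at frequency $N^2$
leaves an energy of size $N^2$, and hence a local existence time $N^{-2}$. The
natural estimates allow the truncated energy to change by $O(1)$ during each local
step, that is, by its own size in unit time. So there is no room for a loss $N^\e$.
Moreover, the contributions of the high frequencies are only just summable, which
forbids any logarithmic loss in the frequency. The proof has four steps.
\begin{itemize}
\item We estimate the interaction of three free waves over a time interval of
arbitrary length $h$. The bound is $h^{1/2}$ times a factor which is summable over
dyadic $h$. The lattice point count behind it is a variant of the one in \cite{K1},
and uses the angular decomposition of \cite{BHHT}.
\item This allows us to solve the system by Young integration, in spaces of
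$\frac12$-H\"older profiles, with no loss in the existence time. The use of such
spaces for dispersive equations goes back to Gubinelli \cite{G} and Chouk--Gubinelli
\cite{CG}.
\item We put the potential into the linear operator, and truncate the energy with
respect to the spectrum of $H(t)=-\Delta+n(t)$ instead of that of $-\Delta$.
\item We freeze $n$ outside the time interval under study and obtain an exact formula
for the increment of this energy. In this formula, two waves of small \emph{time}
frequency do not interact, whatever their spatial frequencies. This removes the worst
low-high interaction. In the high-high interactions, a Strichartz estimate gains a
small power of $N$.
\end{itemize}
Spectral cutoffs of $H(t)$ and time frequency decompositions are familiar from the
theory of linear equations with smooth time-dependent potentials (Nenciu \cite{N},
Bourgain \cite{B}). Here the potential is large and is controlled only in $L^2$.

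\section{Statement of results}
With $v=n+i|D|^{-1}\partial_tn$, system \eqref{zak} becomes
\begin{equation}\label{sys}
 i\partial_tu+\Delta u=nu,\qquad i\partial_tv-|D|v=|D||u|^2,\qquad n=\operatorname{Re}v,
\end{equation}
and $\partial_tn=|D|\operatorname{Im}v$. The letters $K,K',K_j,M$ denote powers of two
which are at least $1$. Let $P_1$ be the sharp Fourier projection on $|\xi|\le1$, and
let $P_K$, $K\ge2$, be the one on $K/2<|\xi|\le K$. We write $u_K=P_Ku$. Given
$K_1,K_2$, we write $\Km$ for the smaller and $\KM$ for the larger.

\begin{definition}
Let $0<\delta\le1$, and let $J$ be a compact interval with $|J|\le\delta$. For a
unitary group $U(t)$ on $L^2(\T^2)$, consider the norm
\[
 \sup_{t\in J}\|w(t)\|_2+\delta^{1/2}\sup_{t\ne t'\in J}
 \frac{\|U(-t)w(t)-U(-t')w(t')\|_2}{|t-t'|^{1/2}} .
\]
We denote it by $\|w\|_{Y(J)}$ if $U(t)=e^{it\Delta}$, and by $\|w\|_{Y_c(J)}$ if
$U(t)=e^{-ict|D|}$ with $c\in\{-1,0,1\}$. We also set
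\[
 \|u\|_{Y^s}^2=\sum_KK^{2s}\|u_K\|_Y^2,\qquad
 \|v\|_{Y_1^s}^2=\sum_KK^{2s}\|v_K\|_{Y_1}^2 .
\]
\end{definition}
These norms are unchanged if $w$ and $J$ are translated together in time, and bounded
Fourier multipliers in $x$ act boundedly on them. Also
$\|\bar v\|_{Y_{-1}}=\|v\|_{Y_1}\lesssim\|v\|_{Y^0_1}$, and $Y^s$, $Y_1^s$ embed into
$C(J;H^s)$. By a solution we mean a distributional solution which belongs to
$Y^{1/2}\times Y_1^0$ on all short compact intervals.

\begin{theorem}\label{local}
There is $c_0>0$ with the following property. Let the data at time $t_0$ have norm at
most $R$ in $H^{1/2}\times L^2$, where $R\ge1$. If $\delta\le c_0R^{-2}$, $t_0\in J$ and
$|J|\le\delta$, then \eqref{sys} has a unique solution on $J$, and
$\|u\|_{Y^{1/2}}+\|v\|_{Y_1^0}\lesssim R$. It is a Lipschitz function of the data.
If the data belong to $H^s\times H^{s-1/2}$ with $s>\frac12$, the maximal solution is
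continuous with values in that space.
\end{theorem}
On rectangular tori this is the flow of \cite{K1}, since both flows are continuous
extensions of the flow on smooth data. Theorem \ref{main} is a consequence of the
following bound.

\begin{theorem}\label{apriori}
Let $R\ge1$, $r>0$ and $m<\|Q\|_2^2$. Let $(u,v)$ solve \eqref{sys} on $[0,T]$, with
data of norm at most $R$ in $H^{1/2}\times L^2$, and assume that
\begin{equation}\label{locmass}
 \int_{B(y,r)}|u(t,x)|^2\,dx\le m\qquad\text{for all }t\in[0,T],\ y\in\T^2 .
\end{equation}
Then $\|u(t)\|_{H^{1/2}}+\|v(t)\|_2\le C(R,r,m)(1+T)^{400}$ on $[0,T]$.
\end{theorem}

Besides standard operator theory, we use two published inequalities. The first is the
semiclassical Strichartz estimate of Burq--G\'erard--Tzvetkov \cite{BGT}:
\begin{equation}\label{bgt}
 \|e^{it\Delta}P_Kg\|_{L^4(J\times\T^2)}\lesssim\|g\|_2\qquad\text{if }|J|\le K^{-1}.
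\end{equation}
The second is Weinstein's sharp inequality \cite{We}:
\begin{equation}\label{gn}
 \|\phi\|_4^4\le2\|Q\|_2^{-2}\|\phi\|_2^2\|\nabla\phi\|_2^2,\qquad\phi\in H^1(\R^2).
\end{equation}

\section{Trilinear estimates in H\"older spaces}
Set
\[
 \mathcal I_J(V,w_1,w_2)=\int_J\int_{\T^2}Vw_1\overline{w_2}\,dx\,dt .
\]
Throughout this section $c\in\{-1,0,1\}$, and
\[
 \omega(h)=h^{1/4}+\min\big\{(\KM^2h)^{1/2},\,(\KM^2h)^{-1/4}\big\}.
\]
Observe that $\sum_{j\ge0}\omega(2^{-j}h)\lesssim1$, uniformly in $h\le1$ and in $\KM$.
The following estimate is proved in the Appendix.

\begin{proposition}\label{free}
If $|J|=h\le1$, then
\[
 \big|\mathcal I_J(e^{-ict|D|}g,e^{it\Delta}P_{K_1}g_1,e^{it\Delta}P_{K_2}g_2)\big|
 \lesssim\frac{\Km}{\KM}\,h^{1/2}\omega(h)\,\|g\|_2\|g_1\|_2\|g_2\|_2 .
\]
\end{proposition}

We now transfer it to our spaces.

\begin{proposition}\label{tri}
Let $|J|\le\delta$, $w_1=P_{K_1}w_1$ and $w_2=P_{K_2}w_2$. Then
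\begin{equation}\label{tri1}
 |\mathcal I_J(V,w_1,w_2)|\lesssim|J|^{1/2}\,\frac{\Km}{\KM}\,
 \|V\|_{Y_c}\|w_1\|_Y\|w_2\|_Y .
\end{equation}
If in addition $\Km\ge\delta^{-3/4}$, then
\begin{equation}\label{tri2}
 |\mathcal I_J(V,w_1,w_2)|\lesssim\delta^{\frac12+\frac1{96}}
 \Big(\frac{\Km}{\KM}\Big)^{3/4}\|V\|_{Y_c}\|w_1\|_Y\|w_2\|_Y .
\end{equation}
\end{proposition}
\begin{proof}
Normalize the three norms to be $1$. For $j\ge0$, divide $J$ into $2^j$ intervals of
length $h_j=2^{-j}|J|$. If $w$ is one of the three functions, let $w^j$ be equal, on
each of these intervals, to the free wave which agrees with $w$ at the left endpoint.
Then $\|w^j\|_{L^\infty L^2}\le1$ and
\begin{equation}\label{step}
 \|w-w^j\|_{L^\infty L^2}\le(h_j/\delta)^{1/2}.
\end{equation}
On each interval of generation $j\ge1$, the difference $w^j-w^{j-1}$ is thus a free
wave of norm $O((h_j/\delta)^{1/2})$. Let $\mathcal I^j=\mathcal I_J(V^j,w_1^j,w_2^j)$
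and $\mathcal I^{-1}=0$. We change one factor at a time and apply Proposition
\ref{free} on each interval. Since $2^jh_j^{1/2}(h_j/\delta)^{1/2}\le|J|^{1/2}$, we get
\begin{equation}\label{tele}
 |\mathcal I^j-\mathcal I^{j-1}|\lesssim|J|^{1/2}\,\frac{\Km}{\KM}\,\omega(h_j),
 \qquad j\ge0 .
\end{equation}
By \eqref{step} and Bernstein's inequality, $\mathcal I^j$ converges to
$\mathcal I=\mathcal I_J(V,w_1,w_2)$. Summing \eqref{tele} proves \eqref{tri1}.

For \eqref{tri2}, it is enough to show that $|\mathcal I|\lesssim\delta^{\frac12+\frac1{24}}$,
and then to take a geometric mean with \eqref{tri1}. By \eqref{bgt} and the
inequalities of Bernstein and H\"older, a free Schr\"odinger wave of frequency $K$ and
norm $1$ has $L^2_tL^\infty_x$ norm
\[
 \lesssim h^{1/4}K^{1/2}(1+Kh)^{1/4}\lesssim K^{1/2}h^{1/4}+K^{3/4}h^{1/2}
\]
on an interval of length $h$. Apply this to $w_\ell^0$ and to $w_\ell^j-w_\ell^{j-1}$,
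$\ell=1,2$. Sum the squares over the $2^j$ intervals, using $2^jh_j\le\delta$, and then
sum over $j$. This gives
\begin{equation}\label{str}
 \|w_\ell\|_{L^2L^\infty}+\sup_j\|w_\ell^j\|_{L^2L^\infty}
 \lesssim K_\ell^{1/2}\delta^{1/4}+K_\ell^{3/4}\delta^{1/2}\lesssim\KM\,\delta^{5/8},
\end{equation}
where we used $K_\ell\ge\delta^{-3/4}$.

Let $h_*=\KM^{-2}\delta^{-1/6}$, so that $h_*\le\delta^{4/3}$. If $|J|<h_*$, then
\eqref{tri1} gives $|\mathcal I|\lesssim\delta^{2/3}$, which suffices. Otherwise choose
$j$ with $h_*\le h_j<2h_*$. By \eqref{tele},
\[
 |\mathcal I^j|\lesssim\delta^{1/2}\big(\delta^{1/4}+(\KM^2h_*)^{-1/4}\big)
 \lesssim\delta^{\frac12+\frac1{24}} .
\]
The error $\mathcal I-\mathcal I^j$ is the integral of
\[
 (V-V^j)w_1\overline{w_2}+V^j(w_1-w_1^j)\overline{w_2}+V^jw_1^j\,\overline{(w_2-w_2^j)} .
\]
In each term we use \eqref{step} for the difference, \eqref{str} for one of the
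remaining Schr\"odinger factors, and the $L^2_{t,x}$ norm for the third factor. We obtain
\[
 |\mathcal I-\mathcal I^j|\lesssim(h_*/\delta)^{1/2}\cdot\KM\delta^{5/8}\cdot\delta^{1/2}
 =\delta^{\frac12+\frac1{24}} .\qedhere
\]
\end{proof}

\section{Local existence}
We prove Theorem \ref{local}. Let $\mathcal D$ and $\mathcal D_1$ be the Duhamel
operators, starting at $t_0$, for the groups $e^{it\Delta}$ and $e^{-it|D|}$. Test
against a free wave and apply \eqref{tri1} on each subinterval of $J$. This yields
\begin{align}
 \|P_{K_2}\mathcal D(Vu_{K_1})\|_Y&\lesssim\delta^{1/2}\frac{\Km}{\KM}
   \|V\|_{Y_c}\|u_{K_1}\|_Y,\label{d1}\\
 \|\mathcal D_1(u_{K_1}\overline{u'_{K_2}})\|_{Y_1}&\lesssim\delta^{1/2}\frac{\Km}{\KM}
   \|u_{K_1}\|_Y\|u'_{K_2}\|_Y .\label{d2}
\end{align}
We claim that, for $s\ge\frac12$ and $n=(v+\bar v)/2$,
\begin{align}
 \|\mathcal D(nu)\|_{Y^s}&\lesssim_s\delta^{1/2}
  \big(\|v\|_{Y_1^0}\|u\|_{Y^s}+\|v\|_{Y_1^{s-1/2}}\|u\|_{Y^{1/2}}\big),\label{t1}\\
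 \||D|\mathcal D_1(u\overline{u'})\|_{Y_1^{s-1/2}}&\lesssim_s\delta^{1/2}
  \big(\|u\|_{Y^{1/2}}\|u'\|_{Y^s}+\|u\|_{Y^s}\|u'\|_{Y^{1/2}}\big).\label{t2}
\end{align}
Both use the elementary bound
\begin{equation}\label{low}
 \sum_{K'\le K}\frac{K'}K\|u_{K'}\|_Y\lesssim K^{-1/2}\|u\|_{Y^{1/2}} .
\end{equation}
In \eqref{d1}, the terms with $K_1\ge K_2/8$ are summed by Schur's test, and give the
first term of \eqref{t1}. If $K_1<K_2/8$, only $v_{K_2/2}+v_{K_2}+v_{2K_2}$
contributes, and \eqref{low} gives the second term. In \eqref{d2}, the output
frequency $M$ is at most $4\KM$. By \eqref{low}, the terms with $K_1\le K_2$ contribute
at most a constant times
\[
 \delta^{1/2}\|u\|_{Y^{1/2}}\sum_{K_2\ge M/4}(M/K_2)^{s+1/2}\,K_2^s\|u'_{K_2}\|_Y
\]
to the weighted norm of the block $M$. Schur's test and symmetry give \eqref{t2}.

With $s=\frac12$, these estimates make the integral form of \eqref{sys} a contraction
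on a ball of radius $O(R)$ in $Y^{1/2}\times Y_1^0$, provided $\delta^{1/2}R$ is small.
They also give Lipschitz dependence. Uniqueness outside this ball follows by decreasing
$\delta$, which does not increase the norms. For $s>\frac12$, they show that the Picard
iterates stay bounded in $Y^s\times Y_1^{s-1/2}$ if $\delta\le c_sR^{-2}$. This time
depends only on $s$ and $R$, so regularity persists on the whole maximal interval.\qed

In particular, on each compact interval a solution is a limit of smooth solutions in
$C(H^{1/2}\times L^2)$, and its mass is conserved.

\section{The modified energy}
From now on we work with smooth solutions. Fix a smooth, odd, nondecreasing function
$F$ with $F(x)=x$ for $|x|\le1$ and $F(x)=x^{1/2}$ for $x\ge4$. For a large parameter
$N$, put $f(\lambda)=N^4F(\lambda/N^4)$, and define
\begin{equation}\label{EN}
 E_N(t)=\langle f(H(t))u(t),u(t)\rangle+\tfrac12\|v(t)\|_2^2,\qquad H(t)=-\Delta+n(t).
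\end{equation}
The inner product is linear in its first argument. If $f$ were the identity, $E_N$
would be the energy \eqref{ham}.

\subsection{Coercivity}
Let $\mu_K=\min(K,NK^{1/2})$.

\begin{lemma}\label{equiv}
There is a constant $C_0$ with the following property. Let $C_1\ge1$ and
$\|n\|_2\le C_1N$, and suppose that $\Lambda=C_0C_1^2N^2$ is at most $N^4$. Then
$H=-\Delta+n\ge-\Lambda/2$, and
\[
 \langle f(H)u,u\rangle+\Lambda\|u\|_2^2\ \sim\ \sum_K\mu_K^2\|u_K\|_2^2+\Lambda\|u\|_2^2,
\]
with constants independent of $N$ and $C_1$.
\end{lemma}
\begin{proof}
We have $|\int n|\phi|^2|\lesssim C_1N\|\phi\|_2\|\phi\|_{H^1}$. For $C_0$ large, it follows that
\[
 \tfrac12(-\Delta+\Lambda)\le H+\Lambda\le\tfrac32(-\Delta+\Lambda)
\]
in the sense of forms. The functions $x^{-1}$ and $x^{-1/2}$ reverse operator
inequalities. Therefore
\[
 \psi(x)=(x^{-1}+N^{-2}x^{-1/2})^{-1}\sim\min(x,N^2x^{1/2})
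\]
preserves them, and the forms of $\psi(H+\Lambda)$ and $\psi(-\Delta+\Lambda)$ are
comparable. It remains to note that $f(\lambda)+\Lambda\sim\psi(\lambda+\Lambda)$ for
$\lambda\ge-\Lambda/2$, and that $\psi(|\xi|^2+\Lambda)\sim\mu_K^2+\Lambda$ on the
support of $P_K$.
\end{proof}

Our bootstrap assumption will be
\begin{equation}\label{boot}
 \|u\|_2\le C_1,\qquad\|v\|_2\le C_1N,\qquad E_N\le C_1^2N^2 .
\end{equation}
For large $N$, Lemma \ref{equiv} and the inequality $K\le N+\mu_K^2/N$ then give
\begin{equation}\label{fixed}
 \sum_K\mu_K^2\|u_K\|_2^2\lesssim_{C_1}N^2,\qquad
 \|u\|_4^2\lesssim\|u\|_{H^{1/2}}^2\lesssim_{C_1}N .
\end{equation}

\begin{lemma}\label{coer}
Given $R,r$ and $m<\|Q\|_2^2$, there are $\vartheta<1$ and $C_2$ with the following
property. Suppose that $\|u\|_2\le R$, \eqref{locmass} and \eqref{boot} hold at some
time, and that $N\ge N_0(C_1,R,r,m)$. Then, at that time,
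\[
 E_N\ge\tfrac12(1-\vartheta)\|v\|_2^2-C_2 .
\]
\end{lemma}
\begin{proof}
Let $\phi=\mathbf 1_{(-\infty,N^4]}(H)u$. Since $H\ge-\Lambda/2\ge-N^4$,
\[
 \langle f(H)u,u\rangle\ge\langle H\phi,\phi\rangle+N^4\|u-\phi\|_2^2 .
\]
Together with \eqref{boot}, this implies $\|u-\phi\|_2\lesssim_{C_1}N^{-1}$. For large
$N$, the function $\phi$ therefore satisfies \eqref{locmass} with $m$ replaced by
$m'=(m+\|Q\|_2^2)/2$.

We may assume that $r$ is less than the injectivity radius. Choose
$\chi\in C_0^\infty(B(0,r))$ with $0\le\chi\le1$, so close to the indicator of the ball that
\[
 \vartheta=\frac{m'}{\|Q\|_2^2}\cdot\frac{\|\chi\|_2^2}{\|\chi\|_4^4}<1 .
\]
Apply \eqref{gn} to $\chi(\cdot-y)\phi$, bound its mass by $m'$, and integrate in $y$.
The cross term in the gradient integrates to zero, and we obtain
$\|\phi\|_4^4\le2\vartheta\|\nabla\phi\|_2^2+C(r,m)R^2$. Consequently
\[
 \langle H\phi,\phi\rangle\ge\|\nabla\phi\|_2^2-\frac\vartheta2\|n\|_2^2
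 -\frac1{2\vartheta}\|\phi\|_4^4\ge-\frac\vartheta2\|v\|_2^2-C_2 .\qedhere
\]
\end{proof}

\subsection{The increment}
Consider a smooth solution on $[0,T]$. We extend $n$ by $n(0)$ for $t\le0$ and by $n(T)$
for $t\ge T$. We then extend $u$ to $\R$ as the solution of the linear equation
$i\partial_tu=H(t)u$. The mass is constant on $\R$, and $\langle f(H)u,u\rangle$ is
constant on each of the two half-lines.

The function $F'$ is a symbol of order $-\frac12$. A dyadic decomposition shows that
its Fourier transform is integrable. By scaling,
\[
 f'(\lambda)=\int_\R k(h)e^{ih\lambda}\,dh,\qquad\|k\|_{L^1}\lesssim1\ \text{ uniformly in }N .
\]
Write $\tau_aw(t)=w(t+a)$, and define the sesquilinear forms
\begin{align*}
 \mathcal T(w,w')&=\int_0^T\!\!\int_{\T^2}\partial_tn\;w\,\overline{w'}\,dx\,dt,\\
 \mathcal B(w,w')&=\int_\R k(h)\int_0^1
   \mathcal T(\tau_{-(1-\theta)h}w,\tau_{\theta h}w')\,d\theta\,dh-\mathcal T(w,w').
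\end{align*}
It is immediate that
\begin{equation}\label{BT}
 |\mathcal B(w,w')|\lesssim\sup_{a,b\in\R}|\mathcal T(\tau_aw,\tau_bw')| .
\end{equation}
By the time spectrum of a function in $L^\infty(\R;L^2)$ we mean the support of its
Fourier transform in $t$.

\begin{proposition}\label{ident}
We have $E_N(T)-E_N(0)=\mathcal B(u,u)$. Moreover, $\mathcal B(w,w')=0$ whenever
$w,w'\in L^\infty(\R;L^2)$ both have time spectrum in $[-N^4/2,N^4/2]$.
\end{proposition}
\begin{proof}
Let $\Gamma_h(t)=\langle u(t-h),u(t)\rangle$. The equation gives
\[
 \Gamma_h'(t)=i\int\big(n(t)-n(t-h)\big)\,u(t-h)\overline{u(t)}\,dx .
\]
For large positive $t$ we have $\Gamma_h(t)=\langle e^{ihH(T)}u(T),u(T)\rangle$. For
large negative $t$ the same holds with $T$ replaced by $0$. Write
$n(t)-n(t-h)=h\int_0^1\partial_tn(t-\theta h)\,d\theta$, integrate over $t\in\R$, and
recall that $\partial_tn$ is supported in $[0,T]$. We find
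\[
 \Big[\langle e^{ihH}u,u\rangle\Big]_0^T
 =ih\int_0^1\mathcal T(\tau_{-(1-\theta)h}u,\tau_{\theta h}u)\,d\theta .
\]
On the other hand, $f(\lambda)=\int k(h)(e^{ih\lambda}-1)(ih)^{-1}dh$, and the integrand
is bounded by $|\lambda||k(h)|$. By the spectral theorem, Fubini's theorem and the
conservation of mass,
\[
 \Big[\langle f(H)u,u\rangle\Big]_0^T=\mathcal B(u,u)+\mathcal T(u,u).
\]
The equation for $v$ gives $\frac d{dt}\frac12\|v\|_2^2=-\int\partial_tn\,|u|^2$, and
the first assertion follows.

For the second, fix $t$ and $\theta$. The function
\[
 h\longmapsto\int\partial_tn(t)\,w(t-(1-\theta)h)\,\overline{w'(t+\theta h)}\,dx
\]
is bounded, and its spectrum lies in $[-N^4/2,N^4/2]$. Since $f'=1$ near this
interval, its integral against $k$ is its value at $h=0$.
\end{proof}
Applied on subintervals, the identity also shows that $E_N(t)$ is continuous.

\section{Global existence}
The main estimate is the following almost conservation law.

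\begin{proposition}\label{almost}
Let $C_1\ge1$ and $N\ge N_0(C_1)$. If a smooth solution satisfies \eqref{boot} on
$[0,T]$, then
\[
 |E_N(T)-E_N(0)|\le C(C_1)\,(1+T)\,N^{2-\frac1{400}} .
\]
\end{proposition}
\begin{proof}
Constants may depend on $C_1$. We extend $n$ and $u$ as above, so that \eqref{fixed}
holds for all $t\in\R$. Set
\[
 \kappa=\tfrac1{200},\qquad\e=\tfrac1{2000},\qquad\delta=c_1N^{-2},
\]
where $c_1=c_1(C_1)$ is small. Choose dyadic numbers $K_-\sim N^{2-3\kappa}$ and
$K_+\sim N^{2+2\kappa}$.

\medskip\noindent\emph{Short time bounds.}
Let $|J|\le\delta$. If $J\subset[0,T]$, Theorem \ref{local} and \eqref{fixed} give
\begin{equation}\label{vY}
 \|v\|_{Y_1(J)}\lesssim N,
\end{equation}
with a constant independent of $c_1$. If $J$ lies in one of the two half-lines, then
$n$ is constant on $J$ and $\|n\|_{Y_0(J)}\lesssim N$. In both cases \eqref{d1} yields,
for $t_0\in J$,
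\[
 \|u_K\|_{Y(J)}\le\|u_K(t_0)\|_2+Cc_1^{1/2}\sum_{K'}
 \min\Big(\frac K{K'},\frac{K'}K\Big)\|u_{K'}\|_{Y(J)} .
\]
The weight $z_K=\min(K^{1-\e},N^{1-2\e}K^{1/2})$ satisfies
$z_K\le z_{2K}\le2^{1-\e}z_K$. By Schur's test, the last sum is absorbed in the
$\ell^2$ norm with weight $z_K$ when $c_1$ is small. (This norm is finite because $u$ is
smooth.) Since $N^{-2\e}\mu_K\le z_K\le\mu_K$, we deduce from \eqref{fixed} that
\begin{equation}\label{uY}
 \sum_K\mu_K^2b_K^2\lesssim N^{2+4\e},\qquad b_K=\|u_K\|_{Y(J)} .
\end{equation}
Cutting $J$ at $0$ and $T$, we see that \eqref{uY} holds for every $J\subset\R$ with
$|J|\le\delta$. It implies
\begin{equation}\label{sums}
 \sum_{K>K_-}Kb_K^2\lesssim N^{3\kappa+4\e},\qquad
 \sum_{K\le K_-}Kb_K\lesssim N^{1+3\e},\qquad
 \sum_{K>K_+}b_K\lesssim N^{-1-\kappa+2\e}.
\end{equation}

By Proposition \ref{ident}, we must estimate
$\mathcal B(u,u)=\sum_{K_1,K_2}\mathcal B(u_{K_1},u_{K_2})$. We split the sum into three
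regions. In the first two we use \eqref{BT}, and we divide $[0,T]$ into
$O((1+T)N^2)$ intervals $J$ of length at most $\delta$. The norms
$b_K=\|\tau_au_K\|_{Y(J)}$ and $b_K'=\|\tau_bu_K\|_{Y(J)}$ obey \eqref{sums} uniformly
in $a$ and $b$. Only the frequencies $|\xi|\le2\KM$ of $\partial_tn=|D|(v-\bar v)/2i$
contribute. By \eqref{vY}, this factor is therefore a sum of two terms with norms
$O(\KM N)$ in $Y_1$ and $Y_{-1}$.

\medskip\noindent\emph{The region $\Km>K_-$.}
Here $\Km\ge\delta^{-3/4}$, so \eqref{tri2} applies. Each interval contributes at most
a constant times
\[
 N\delta^{\frac12+\frac1{96}}\sum_{K_1,K_2>K_-}\Big(\frac{\Km}{\KM}\Big)^{1/4}
 K_1^{1/2}b_{K_1}\,K_2^{1/2}b'_{K_2}
 \lesssim N^{-\frac1{48}+3\kappa+4\e}\le N^{-\frac1{400}} .
\]

\noindent\emph{The region $\Km\le K_-$, $\KM>K_+$.}
We use \eqref{tri1}. Up to exchanging $b$ and $b'$, each interval contributes at most
a constant times
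\[
 N\delta^{1/2}\sum_{K_1\le K_-}K_1b_{K_1}\sum_{K_2>K_+}b'_{K_2}
 \lesssim N^{5\e-\kappa}=N^{-\frac1{400}} .
\]
After summing over the intervals, both regions satisfy the required bound.

\medskip\noindent\emph{The region $\Km\le K_-$, $\KM\le K_+$.}
Let $A=P_{\le K_-}u$. The contribution of this region is
\[
 \mathcal B(A,P_{\le K_+}u)+\mathcal B(P_{\le K_+}u-A,A).
\]
Let $B$ denote either $P_{\le K_+}u$ or $P_{\le K_+}u-A$. We treat $\mathcal B(A,B)$,
since the order of the arguments plays no role. All norms below are spatial norms,
with a supremum over $t\in\R$. By \eqref{fixed} and Bernstein's inequality,
\begin{equation}\label{AB}
 \|A\|_\infty+\|B\|_\infty+\|\nabla B\|_2\lesssim\sum_{K\le K_+}K\|u_K\|_2
 \lesssim N\log N+K_+^{1/2}\lesssim K_+^{1/2}.
\end{equation}
Using in addition Bernstein's inequality from $L^1$ to $L^2$, we get
\begin{equation}\label{nu}
 \|P_{\le K_+}(nu)\|_2\lesssim N\|P_{\le K_+}u\|_\infty+K_+N\|P_{>K_+}u\|_2
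 \lesssim NK_+^{1/2}.
\end{equation}

Let $S_L$ be the Fourier multiplier in time with symbol $\chi_0(\tau/L)$, where
$\chi_0\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$. Both $\chi_0(\tau)$ and
$(1-\chi_0(\tau))/\tau$ have integrable Fourier transforms. Hence $S_L$ is bounded in
all the norms used here. Moreover, a bounded function $w$ with time spectrum in
$\{|\tau|\ge L\}$ satisfies $\|w\|_2\lesssim L^{-1}\|\partial_tw\|_2$, and it has a
primitive in $t$ of norm $O(L^{-1}\|w\|_2)$. We split $A$ and $B$ into slow and fast parts:
\[
 A^{\rm s}=S_{N^4/16}A,\quad A^{\rm f}=A-A^{\rm s},\qquad
 B^{\rm s}=S_{N^4/4}B,\quad B^{\rm f}=B-B^{\rm s}.
\]
\begin{itemize}
\item The term $\mathcal B(A^{\rm s},B^{\rm s})$ vanishes, by Proposition \ref{ident}.

\item Consider $\mathcal B(A^{\rm f},B)$. The equation for $u$ and \eqref{nu} give
\[
 \|A^{\rm f}\|_2\lesssim N^{-4}\|\partial_tA^{\rm f}\|_2
 \lesssim N^{-4}\big(K_-^2\|A^{\rm f}\|_2+NK_+^{1/2}\big).
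\]
Since $K_-^2\ll N^4$, it follows that $\|A^{\rm f}\|_2\lesssim N^{-3}K_+^{1/2}$. Now
$|\int\partial_tn\,G\,dx|\lesssim N\|\nabla G\|_2$ for any $G$. By \eqref{BT}, \eqref{AB}
and Bernstein's inequality,
\begin{align*}
 |\mathcal B(A^{\rm f},B)|&\lesssim TN\big(\|\nabla A^{\rm f}\|_2\|B\|_\infty
   +\|A^{\rm f}\|_\infty\|\nabla B\|_2\big)\\
 &\lesssim TN^{-2}K_-K_+\lesssim TN^{2-\kappa}.
\end{align*}

\item Consider $\mathcal B(A^{\rm s},B^{\rm f})$. The equation, \eqref{AB} and
\eqref{nu} give
\[
 \|B^{\rm f}\|_2\lesssim N^{-4}\|\partial_tB\|_2\lesssim N^{-4}K_+^{3/2}.
\]
The product $G=\tau_aA^{\rm s}\,\overline{\tau_bB^{\rm f}}$ has spatial frequencies at
most $2K_+$ and time spectrum in $\{|\tau|\ge N^4/8\}$, and
$\|G\|_2\lesssim N^{-4}K_+^2$. It thus has a primitive $G_1$ with the same spatial
frequencies and with $\|G_1\|_2\lesssim N^{-8}K_+^2$. We integrate by parts on $[0,T]$,
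where $\partial_t^2n=\Delta(n+|u|^2)$ and $\|n+|u|^2\|_2\lesssim N$ by \eqref{fixed}.
This gives
\[
 \Big|\int_0^T\!\!\int\partial_tn\,G\Big|\lesssim(NK_++TNK_+^2)\|G_1\|_2
 \lesssim(1+T)N^{1+8\kappa}.
\]
By \eqref{BT}, the same bound holds for $\mathcal B(A^{\rm s},B^{\rm f})$.
\end{itemize}
All three terms are acceptable, and the proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
By Theorem \ref{local} we may assume that the solution is smooth, after increasing $R$
and $m$ slightly. Let $\vartheta$ and $C_2$ be given by Lemma \ref{coer}. For large
$N\ge R$, apply Lemma \ref{equiv} at $t=0$, with $1$ in place of $C_1$. Since
$\mu_K^2\le N^2K$, we get $E_N(0)\le C_3N^2$ with $C_3=C_3(R)$. Fix $C_1>R$ such that
\[
 \tfrac12(1-\vartheta)C_1^2>C_3+2,
\]
and take $N=C_4(1+T)^{400}$, where $C_4=C_4(R,r,m)$ is large.

The inequalities \eqref{boot} are strict at $t=0$. Suppose that they hold on $[0,t]$
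for some $t\le T$. Then Proposition \ref{almost} gives $E_N(t)\le(C_3+1)N^2$, and
Lemma \ref{coer} gives $\frac12(1-\vartheta)\|v(t)\|_2^2\le(C_3+2)N^2$. So they are
strict at time $t$. By continuity, \eqref{boot} holds on all of $[0,T]$, and
\eqref{fixed} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{mean} and time reversal, it suffices to consider \eqref{sys} for $t\ge0$.
If $T^*<\infty$, Theorem \ref{local} forces the $H^{1/2}\times L^2$ norm to tend to
infinity at $T^*$. When $\|u_0\|_2<\|Q\|_2$, condition \eqref{locmass} holds with
$m=\|u_0\|_2^2$. Theorem \ref{apriori} then gives $T^*=\infty$ and the stated bound.

For arbitrary mass, suppose that $T^*<\infty$ and that the concentration property
fails for some $r$. Then \eqref{locmass} holds on an interval $[t_0,T^*)$ for some
$m<\|Q\|_2^2$. Theorem \ref{apriori}, applied from time $t_0$, bounds the norm up to
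$T^*$, which is a contradiction.
\end{proof}

\appendix
\section{Estimates for free waves}
\subsection{Counting resonances}
Let $\xi_1,\xi_2$ range over the dual lattice, let $|c|\le1$, and put
\[
 \zeta=\xi_1-\xi_2,\qquad\Omega=|\xi_1|^2-|\xi_2|^2+c|\zeta| .
\]
For a set $\Sigma$ of pairs $(\xi_1,\xi_2)$, let $\mathcal N(\Sigma)$ be the best constant in
\[
 \sum_\Sigma|g(\zeta)g_1(\xi_1)g_2(\xi_2)|\le\mathcal N(\Sigma)\,
 \|g\|_{\ell^2}\|g_1\|_{\ell^2}\|g_2\|_{\ell^2}.
\]
We use two elementary facts. First, an $a\times b$ rectangle contains
$O((1+a)(1+b))$ lattice points. Second, suppose that
$\Sigma\subset\bigcup_\nu A_\nu\times B_\nu$, where the families $(A_\nu)$ and $(B_\nu)$
have bounded overlap. If, for every $\nu$, each $\zeta$ arises from at most $p$ pairs in
$\Sigma\cap(A_\nu\times B_\nu)$, then
\begin{equation}\label{orth}
 \mathcal N(\Sigma)^2\lesssim p .
\end{equation}
This follows from the Cauchy--Schwarz inequality, first over the pairs and then over $\nu$.

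\begin{lemma}\label{count}
Let $K,\lambda\ge1$ and $\Sigma=\{K/8\le|\xi_1|,|\xi_2|\le K,\ |\Omega|\le\lambda\}$. Then
\[
 \mathcal N(\Sigma)^2\lesssim\lambda^{1/2}(1+\lambda/K).
\]
\end{lemma}
\begin{proof}
We always have $\mathcal N(\Sigma)^2\lesssim K^2$. So we may assume that
$\lambda\ll K^2$, and in particular that $K$ is large. We split $\Sigma$ into four parts.

\medskip\noindent\emph{Case $|\zeta|\le\lambda^{1/2}$.}
Here $||\xi_1|^2-|\xi_2|^2|\le2\lambda$. Let the $A_\nu$ be the intersections of the
squares of a grid of side $\lambda^{1/2}$ with the annuli
$\{j\lambda\le|\xi|^2<(j+1)\lambda\}$. Let the $B_\nu$ be the same sets, with both
widths enlarged by a constant factor. Two points $\xi$ and $\xi+\eta$ of $A_\nu$ satisfy
$|\eta|\lesssim\lambda^{1/2}$ and $|\xi\cdot\eta|\lesssim\lambda$. Thus $A_\nu$ lies in a
rectangle of size $O(\lambda^{1/2})\times O(\lambda/K)$, and \eqref{orth} gives the claim.

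\medskip
In the remaining cases $|\zeta|>\lambda^{1/2}$. Fix $\zeta$, and let $x,y$ be the
coordinates of $\xi_1$ parallel and perpendicular to $\zeta$. Then
$\Omega=|\zeta|(2x-|\zeta|+c)$. So $x$ lies within $\lambda/(2|\zeta|)$ of $(|\zeta|-c)/2$,
and $x^2$ ranges over an interval of length $O(\lambda)$. If $|\xi_1|^2$ is confined to an
interval of length $O(W)$, where $W\gtrsim\lambda$, the same is then true of $y^2$. The
number $p$ of possible $\xi_1$ consequently satisfies
\begin{equation}\label{p}
 p\lesssim\Big(1+\frac\lambda{|\zeta|}\Big)W^{1/2},\qquad\text{and}\qquad
 p\lesssim\Big(1+\frac\lambda{|\zeta|}\Big)\Big(1+\frac W{y_0}\Big)\ \text{ if }|y|\ge y_0 .
\end{equation}

\noindent\emph{Case $\lambda^{1/2}<|\zeta|\le K/8$.}
Here $|x|\le K/10$, so $|y|\gtrsim K$. Also $|\xi_1|^2-|\xi_2|^2=O(W)$ with $W=\lambda+K$.
Use annuli of width $O(W)$ in $|\xi|^2$. The second bound in \eqref{p} gives
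$p\lesssim\lambda^{1/2}(1+\lambda/K)$.

\medskip
When $|\zeta|>K/8$, let $d=|\xi_1|+|\xi_2|-|\zeta|\ge0$. Then
\[
 \Omega=(|\xi_1|^2+c|\xi_1|)-(|\xi_2|^2-c|\xi_2|)-cd .
\]
On a set where $d+\lambda\lesssim W$, we may therefore apply \eqref{orth} with
\begin{equation}\label{ann}
 A_\nu=\{\nu W\le|\xi|^2+c|\xi|<(\nu+1)W\},\qquad
 B_\nu=\{|\xi|^2-c|\xi|=\nu W+O(W)\}.
\end{equation}
On the part of $A_\nu$ where $|\xi|\sim K$, the quantity $|\xi|^2$ varies by $O(W)$, so
\eqref{p} is available.

\medskip\noindent\emph{Case $|\zeta|>K/8$ and $d\le100\lambda$.}
Take $W=\lambda$ in \eqref{ann}, and use the first bound in \eqref{p}.

\medskip\noindent\emph{Case $|\zeta|>K/8$ and $d>100\lambda$.}
We show that $\mathcal N\lesssim1$ for this part. Since $d\le2K$, we have $\lambda\le K$,
and so $||\xi_1|-|\xi_2||\le12$. By orthogonality we may assume that
$\rho\le|\xi_1|<\rho+1$ for a fixed $\rho$. Then $|2\rho-|\zeta|-d|\le14$, and hence
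$2\rho-|\zeta|\sim d$.

Let $\alpha\in(0,\pi]$ be the angle between $\xi_1$ and $-\xi_2$. We have
\begin{align*}
 |\zeta|^2&=(|\xi_1|+|\xi_2|)^2-4|\xi_1||\xi_2|\sin^2(\alpha/2)\\
 &=(|\xi_1|-|\xi_2|)^2+4|\xi_1||\xi_2|\cos^2(\alpha/2).
\end{align*}
The first identity gives $d\sim K\alpha^2$, and the second gives $\cos(\alpha/2)\gtrsim1$.
It follows that $|y|=|\xi_1||\xi_2||\zeta|^{-1}\sin\alpha\sim K\alpha$.

Take a Whitney partition of the off-diagonal part of $S^1\times S^1$ into products
$\sigma\times\sigma'$ of dyadic arcs. Both arcs have the same length $\ell$, the angle is
comparable to $\ell$ on the product, and each $\sigma$ occurs $O(1)$ times. Suppose that
the directions of $\xi_1$ and $-\xi_2$ lie in $\sigma$ and $\sigma'$. Then $\zeta$ belongs to
\[
 Z_{\sigma,\sigma'}=\big\{2\rho-|\zeta|\sim K\ell^2,\
 \operatorname{dist}(\zeta/|\zeta|,\sigma)\lesssim\ell\big\}.
\]
These sets have bounded overlap, over all products and all scales $\ell$ together.

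For a single product, take $W=K\ell^2$ in \eqref{ann}. The second bound in \eqref{p},
with $y_0\sim K\ell$, gives $p\lesssim1$. Let $g_1^\sigma$ and $g_2^{\sigma'}$ denote the
restrictions of $g_1$ and $g_2$ to the sectors over $\sigma$ and $-\sigma'$. The whole sum
is then bounded by a constant times
\[
 \sum_{\sigma,\sigma'}\|g\mathbf 1_{Z_{\sigma,\sigma'}}\|\,\|g_1^\sigma\|\,\|g_2^{\sigma'}\|
 \le\Big(\sum\|g\mathbf 1_{Z_{\sigma,\sigma'}}\|^2\Big)^{1/2}
 \Big(\sum\|g_1^\sigma\|^2\|g_2^{\sigma'}\|^2\Big)^{1/2}.
\]
The products $\sigma\times\sigma'$ are disjoint, so this is $O(\|g\|\|g_1\|\|g_2\|)$.
\end{proof}

\subsection{Proof of Proposition \ref{free}}
Write $K=\KM$. After expansion in Fourier series, the time integration produces a
factor bounded by $\min(h,2/|\Omega|)$. The set of all relevant pairs has
$\mathcal N\lesssim\Km$, as one sees by placing the factor of lower frequency in
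$\ell^1$. With the three norms normalized, this gives the bound $h\Km$. It suffices when
$K\lesssim1$, and also when $K^2h\le1$.

Let now $K$ be large and $K^2h\ge1$. If $\Km\le K/8$, then $|\Omega|\gtrsim K^2$, and we
obtain the bound
\[
 \Km K^{-2}=\frac{\Km}K\,h^{1/2}(K^2h)^{-1/2},
\]
which is acceptable. If $\Km\ge K/4$, we decompose according to the size of $|\Omega|$ and
apply Lemma \ref{count} with $\lambda=2^j/h$, $j\ge0$. The resulting bound is
\[
 \sum_\lambda\lambda^{-1}\big(\lambda^{1/4}+\lambda^{3/4}K^{-1/2}\big)
 \lesssim h^{1/2}\big(h^{1/4}+(K^2h)^{-1/4}\big)=h^{1/2}\omega(h),
\]
as required.\qed

\begin{thebibliography}{99}
\bibitem{BHHT} I.~Bejenaru, S.~Herr, J.~Holmer and D.~Tataru, On the 2D Zakharov system
with $L^2$ Schr\"odinger data, \emph{Nonlinearity} 22 (2009); arXiv:0811.3047.
\bibitem{B} J.~Bourgain, On growth of Sobolev norms in linear Schr\"odinger equations
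with smooth time dependent potential, \emph{J. Anal. Math.} 77 (1999).
\bibitem{BC} J.~Bourgain and J.~Colliander, On wellposedness of the Zakharov system,
\emph{Internat. Math. Res. Notices} (1996), 515--546.
\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov, Strichartz inequalities and the
nonlinear Schr\"odinger equation on compact manifolds, \emph{Amer. J. Math.} 126 (2004).
\bibitem{CG} K.~Chouk and M.~Gubinelli, Nonlinear PDEs with modulated dispersion I:
nonlinear Schr\"odinger equations, \emph{Comm. Partial Differential Equations} 40 (2015).
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, Almost
conservation laws and global rough solutions to a nonlinear Schr\"odinger equation,
\emph{Math. Res. Lett.} 9 (2002).
\bibitem{FPZ} D.~Fang, H.~Pecher and S.~Zhong, Low regularity global well-posedness for
the two-dimensional Zakharov system, \emph{Analysis (Munich)} 29 (2009); arXiv:0807.3400.
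\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi and G.~Velo, On the Cauchy problem for the
Zakharov system, \emph{J. Funct. Anal.} 151 (1997).
\bibitem{GM} L.~Glangetas and F.~Merle, Existence of self-similar blow-up solutions for
Zakharov equation in dimension two, I, \emph{Comm. Math. Phys.} 160 (1994).
\bibitem{G} M.~Gubinelli, Rough solutions for the periodic Korteweg--de Vries equation,
\emph{Commun. Pure Appl. Anal.} 11 (2012).
\bibitem{K1} N.~Kishimoto, Local well-posedness for the Zakharov system on the
multidimensional torus, \emph{J. Anal. Math.} 119 (2013); arXiv:1109.3527.
\bibitem{K2} N.~Kishimoto, Resonant decomposition and the $I$-method for the
two-dimensional Zakharov system, \emph{Discrete Contin. Dyn. Syst.} 33 (2013);
arXiv:1203.6376.
\bibitem{KM} N.~Kishimoto and M.~Maeda, Construction of blow-up solutions for Zakharov
system on $\T^2$, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013).
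\bibitem{N} G.~Nenciu, Adiabatic theory: stability of systems with increasing gaps,
\emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 67 (1997).
\bibitem{W} J.~Wang, Almost sharp global well-posedness and low-regularity blow-up for
the two-dimensional periodic Zakharov system, arXiv:2611.11048 (2026).
\bibitem{We} M.~I.~Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation
estimates, \emph{Comm. Math. Phys.} 87 (1983).
\bibitem{Z} V.~E.~Zakharov, Collapse of Langmuir waves, \emph{Sov. Phys. JETP} 35 (1972).
\end{thebibliography}
\end{document}
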